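\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\td}{\tilde{d}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\cL}{\mathcal L}
\newcommand{\Sample}{\textsc{Sample}}
\newcommand{\Release}{\textsc{Release}}

\title{Private All-Pairs Shortest Path Distances without Recursion:\\ A Short Proof from Two Nested Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

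\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the bounds of Chen, Narayanan and Xu~\cite{CNX22} for releasing all distances of an $n$-vertex graph whose edge weights are private. For arbitrary weights, their additive error is $\tO(\sqrt n)$ under approximate differential privacy and $\tO(n^{2/3})$ under pure differential privacy. For bounded weights it is $n^{\sqrt2-1+o(1)}$ and $n^{(\sqrt{17}-3)/2+o(1)}$, obtained by recursing on a random decomposition into balls. We replace that algorithm by two nested samples of vertices, two non-adaptive calls to the Gaussian or Laplace mechanism, and an ordinary shortest path computation. The simpler algorithm is also more accurate: for bounded weights its errors are $\tO(n^{2/5})$ and $\tO(n^{6/11})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Statistics computed from personal data can expose the people who supplied it. Differential privacy limits this exposure by requiring that similar inputs lead to similar output distributions.

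\begin{defn}[\cite{DMNS06,DR14}]
A randomized algorithm $\mathcal A$ is \emph{$(\eps,\delta)$-DP} if
\[
\BP(\mathcal A(X)\in Y)\le e^\eps\,\BP(\mathcal A(X')\in Y)+\delta
\]
for all adjacent inputs $X,X'$ and all measurable sets $Y$ of outputs. The case $\delta=0$ is called \emph{pure-DP}, and the case $\delta>0$ is called \emph{approximate-DP}.
\end{defn}

We work in Sealfon's model~\cite{Sea16}. An input is an undirected graph $H=(V,E,w)$ with $n$ vertices and positive edge weights. The unweighted graph $G=(V,E)$ is public, and two inputs on $G$ are adjacent when $\|w-w'\|_1\le1$. One can think of a published road map whose travel times depend on where individual drivers are. The task is to output estimates $\td(u,v)$ of the distances $d(u,v)$ so that the \emph{error} $\max_{u,v}|\td(u,v)-d(u,v)|$ is small.

\subsection{Prior Work and Our Results}

Sealfon achieved error $\tO(n/\eps)$, where $\tO$ suppresses powers of $\log n$. Chen, Narayanan and Xu~\cite{CNX22} proved the following four bounds, each with constant success probability. For arbitrary weights (their Corollaries 4.4 and 4.5), the error is
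\begin{equation}\label{eq:old-unbounded}
O\big(\eps^{-1}n^{1/2}\log^2n\,\sqrt{\log\delta^{-1}}\big)\ \text{ with approximate-DP},\qquad
O\big(\eps^{-1}n^{2/3}\log^3n\big)\ \text{ with pure-DP}.
\end{equation}
For weights in $(0,A]$ (their Theorems 5.19 and 5.20), it is
\begin{equation}\label{eq:old-bounded}
\eps^{-1}n^{o(1)}\big((nA\eps)^\alpha+n^\alpha\big)\cdot
\begin{cases}
\sqrt{\log\delta^{-1}}&\text{with approximate-DP, where }\alpha=\sqrt2-1\approx0.414,\\
1&\text{with pure-DP, where }\alpha=\frac{\sqrt{17}-3}{2}\approx0.562.
\end{cases}
\end{equation}
Most of their work goes into \eqref{eq:old-bounded}. They peel off balls with exponentially distributed radii, bound the number of crossings by a supermartingale, and recurse inside the balls. They also need median amplification, a search over paths with a budget for each type of edge, and a hybrid argument for $\ell_1$ adjacency.

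We prove all four bounds without these tools, by polynomial-time algorithms that succeed with probability at least $1-n^{-2}$. For weights in $(0,A]$, Theorem~\ref{thm:main} gives error
\begin{equation}\label{eq:new}
\tO\big(\eps^{-1}(nA\eps)^{2/5}\sqrt{\log\delta^{-1}}\big)\ \text{ with approximate-DP},\qquad
\tO\big(\eps^{-1}(nA\eps)^{6/11}\big)\ \text{ with pure-DP}.
\end{equation}
Since $2/5<\sqrt2-1$ and $6/11<(\sqrt{17}-3)/2$, and since $x^\beta\le x^\alpha+1$ for $x>0$ and $0<\beta\le\alpha$, this implies \eqref{eq:old-bounded} for all $A,\eps,\delta$. The only outside results we use are the Laplace and Gaussian mechanisms and the basic closure properties of privacy.

Our contribution is the bounded-weight argument. The known proof of \eqref{eq:old-unbounded} is already short, and we reproduce it as Theorem~\ref{thm:unbounded} from the same two lemmas.

\subsection{Related Work}

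\paragraph{Private distances}
The sampling algorithm for arbitrary weights was found independently in \cite{CNX22,GKMN22} and, for approximate-DP, in \cite{FLL22}. The first two papers were merged in \cite{CGK23}. Bodwin et al.~\cite{BDG24} proved a lower bound of $\tilde\Omega(n^{1/4})$. The preprint \cite{CZ24} claims a matching upper bound, and $\tO(n^{1/3})$ for pure-DP. Its privacy argument applies a mechanism for public trees to shortest path trees, which depend on the private weights, so we do not treat those bounds as established.

\paragraph{Recent work by Fan, Liu and Zou}
The paper \cite{FLZ26} obtains approximate-DP error $n^{1/3+o(1)}/\eps$ for arbitrary weights, when adjacent inputs differ on a single edge. This exponent is better than our $2/5$. The algorithm selects influential edges with the exponential mechanism, certifies a sensitivity bound by propose-test-release, and recurses. Its bounds are stated for $\delta>0$, so they do not cover the pure-DP half of \eqref{eq:old-bounded}. The authors report that Chengyuan Deng independently reached the same exponent; we have not seen his argument. To our knowledge, $6/11$ is the smallest exponent proved for pure-DP on general graphs with bounded weights.

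\paragraph{Sources of our techniques}
Hitting long paths with a random sample goes back to Ullman and Yannakakis~\cite{UY91}. Moving to a nearby center when weights are bounded is due to Sealfon~\cite{Sea16}. Shifting the noise upward, so that ordinary shortest paths can be used afterwards, appears in \cite{Sea16,FLL22}. From \cite{CNX22} we keep the shape of the route: a prefix through small balls, one jump between sampled vertices, and a suffix through small balls. The graph we build resembles the additive emulators of Dor, Halperin and Zwick~\cite{DHZ00} and of Thorup and Zwick~\cite{TZ06}, constructed on a sample of the vertices. The new step is to measure only between sampled vertices inside the small balls. Each edge then affects so few measurements that the balls can be allowed to overlap.

\subsection{Roadmap}

Section~\ref{sec:prelim} proves one lemma about noise and one about sampling. Section~\ref{sec:overview} explains the algorithms informally. Section~\ref{sec:unbounded} treats arbitrary weights, and Section~\ref{sec:bounded} treats bounded weights.

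\section{Preliminaries}\label{sec:prelim}

Graphs are simple and $n\ge2$. As in \cite{CNX22}, we assume $0<\eps\le1$ and $0\le\delta\le1/10$. Logarithms are natural, and $\lambda:=8\log n$. The components of $G$ are public, so we report $\infty$ between different components. From now on a \emph{pair} means two distinct vertices in the same component.

For a subgraph $F$ of $G$, let $d_F$ be the weighted distance in $F$, so that $d=d_G$. Let $B_F(v,r)$ be the set of vertices reachable from $v$ by at most $r$ edges of $F$. This set does not depend on the weights. We write $B(v,r)=B_G(v,r)$ and $B(Z,r)=\bigcup_{z\in Z}B(z,r)$.

\begin{theorem}[Standard facts; see \cite{DR14}]\label{thm:standard}
Suppose $f$ takes values in $\BR^m$ and $\|f(w)-f(w')\|_p\le\Delta_p$ for all adjacent $w,w'$ and $p\in\{1,2\}$.
\begin{enumerate}[(i),nosep]
\item Adding independent Laplace noise of scale $\Delta_1/\eps$ to each coordinate of $f$ is $(\eps,0)$-DP.
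\item For $\eps,\delta\in(0,1)$ and $\sigma>\Delta_2\sqrt{2\log(1.25/\delta)}/\eps$, adding independent $N(0,\sigma^2)$ noise to each coordinate is $(\eps,\delta)$-DP.
\item Two independent $(\eps/2,\delta/2)$-DP algorithms are jointly $(\eps,\delta)$-DP. Privacy is preserved by post-processing, and by averaging over random choices that are independent of the input.
\end{enumerate}
\end{theorem}

A \emph{shortcut} is a triple $(s,t,F)$, where $F$ is a subgraph of $G$ that connects the pair $s,t$. The \emph{load} of a list $\cL$ of shortcuts is the maximum, over $e\in E$, of the number of shortcuts in $\cL$ whose subgraph contains $e$. Put
\[
\eta(c):=\begin{cases}12\,\eps^{-1}\sqrt{\lambda c\log\delta^{-1}}&\text{if }\delta>0,\\ 4\,\eps^{-1}\lambda c&\text{if }\delta=0.\end{cases}
\]
The procedure $\Release(\cL)$ first computes the load $c$ of $\cL$. For each $(s,t,F)\in\cL$, it then outputs an edge $st$ of weight
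\[
\max\{0,\ d_F(s,t)+\eta(c)/2+\xi\}.
\]
The noises $\xi$ are independent. They are Gaussian with standard deviation $4\eps^{-1}\sqrt{c\log\delta^{-1}}$ if $\delta>0$, and Laplace with scale $2c/\eps$ if $\delta=0$.

\begin{lemma}\label{lem:release}
For a fixed list $\cL$ of at most $n^2$ shortcuts with load $c$, $\Release(\cL)$ is $(\eps/2,\delta/2)$-DP. With probability at least $1-2n^{-6}$, the edge output for each $(s,t,F)\in\cL$ has weight between $d_F(s,t)$ and $d_F(s,t)+\eta(c)$.
\end{lemma}

\begin{proof}
Let $f(w)\in\BR^\cL$ list the values $d_F(s,t)$, and let $\chi_e\in\{0,1\}^\cL$ mark the shortcuts whose subgraph contains $e$. Passing from $w$ to $w'$ changes the weight of each path in $F$ by at most $\sum_{e\in F}|w_e-w'_e|$. Hence, coordinate by coordinate,
\[
|f(w)-f(w')|\le\sum_{e\in E}|w_e-w'_e|\,\chi_e.
\]
Each $\chi_e$ has at most $c$ ones, so the triangle inequality gives $\Delta_1=c$ and $\Delta_2=\sqrt c$. Privacy follows from Theorem~\ref{thm:standard} with parameters $\eps/2,\delta/2$, using $\log(2.5/\delta)<2\log\delta^{-1}$ when $\delta>0$. For both kinds of noise $\BP(|\xi|>\eta(c)/2)\le2e^{-\lambda}=2n^{-8}$, and a union bound finishes the proof.
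\end{proof}

Both algorithms build a weighted multigraph $\tH$ on $V$ and output its distances $\td$. When the bounds of Lemma~\ref{lem:release} hold, every edge $st$ of $\tH$ will have weight at least $d(s,t)$. Then $\td\ge d$ by the triangle inequality, so only upper bounds on $\td$ need proof.

For a nonempty set $U\subseteq V$ and a real $m\ge1$, let $\Sample(U,m)$ be the set of vertices seen in $\lceil\lambda|U|/m\rceil$ independent uniform draws from $U$.

\begin{lemma}\label{lem:hit}
Fix at most $n^4$ subsets $X\subseteq V$. With probability at least $1-n^{-4}$, each of them that is disjoint from $\Sample(U,m)$ satisfies $|X\cap U|<m$.
\end{lemma}

\begin{proof}
A set with $|X\cap U|\ge m$ is missed with probability at most $(1-m/|U|)^{\lambda|U|/m}\le n^{-8}$.
\end{proof}

For the analysis only, fix a shortest path $P_{uv}$ for each pair $u,v$ before any sampling. A \emph{reference path} is a subpath of some $P_{uv}$, possibly a single vertex. Reference paths are shortest paths, and there are at most $n^3(n-1)$ of them.

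\begin{corollary}\label{cor:gap}
Let $r\ge1$ be an integer and $S=\Sample(V,r)$. With probability at least $1-n^{-4}$, every reference path with no interior vertex in $S$ has at most $r$ edges.
\end{corollary}

\begin{proof}
The interior is empty or is itself a reference path. By Lemma~\ref{lem:hit} it has at most $r-1$ vertices.
\end{proof}

\section{Overview}\label{sec:overview}

In this section we consider approximate-DP, take $A,\eps,\delta$ to be constants, and ignore logarithms. A list of load $c$ can then be released with error $\sqrt c$ per shortcut.

\subsection{Unbounded Weights}

A sample $S$ of $n/r$ vertices meets each reference path every $r$ steps. We follow the path along noisy edges to its first sampled vertex, jump to its last one, and finish along noisy edges. The edges cost $r$. The jumps have load $|S|^2$, so one jump costs $n/r$. Taking $r=\sqrt n$ balances the two.

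\subsection{Bounded Weights}

With bounded weights a detour of $r$ edges costs only $O(r)$. We keep about one in $k$ vertices of $S$ as a set $Z$ of \emph{hubs}. Between its first and last visits to $B(Z,r)$, a path can be replaced by two detours and one jump between hubs. This costs $r+|Z|=r+n/(rk)$.

It remains to handle the prefix and suffix, which stay outside $B(Z,r)$. Any fixed set containing $k$ vertices of $S$ is likely to contain a hub, and we use this fact twice. First, the prefix and suffix each contain fewer than $k$ vertices of $S$, so each splits into about $k$ pieces of at most $r$ edges. Second, a ball of radius $r$ centered outside $B(Z,r)$ contains fewer than $k$ vertices of $S$, so the shortcuts for all possible pieces have load at most $k^2$. We therefore pay for $k$ pieces with error $k$ each. The total error is
\[
r+k^2+\frac n{rk},
\]
which is of order $n^{2/5}$ for $r=n^{2/5}$ and $k=n^{1/5}$. With pure-DP, load $c$ costs $c$ and the total becomes $r+k^3+(n/(rk))^2$. This is of order $n^{6/11}$ for $r=n^{6/11}$ and $k=n^{2/11}$.

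\section{Algorithms for Unbounded Weights}\label{sec:unbounded}

The algorithm below is that of \cite{CNX22,GKMN22}, in the synthetic-graph form of \cite{FLL22}.

\begin{algorithm}[H]
\caption{Arbitrary positive weights}\label{alg:unbounded}
\begin{algorithmic}[1]
\State $r\gets\lceil n^{1/2}\rceil$ if $\delta>0$, and $r\gets\lceil n^{2/3}\rceil$ if $\delta=0$
\State $S\gets\Sample(V,r)$
\State $\cL_1\gets$ the shortcuts $(x,y,\text{the single edge }xy)$ for all $xy\in E$
\State $\cL_2\gets$ the shortcuts $(s,t,G)$ for all pairs $s,t\in S$
\State \textbf{return} the distances $\td$ in $\tH:=\Release(\cL_1)\cup\Release(\cL_2)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:unbounded}
Algorithm~\ref{alg:unbounded} is $(\eps,\delta)$-DP and runs in polynomial time. With probability at least $1-n^{-2}$, its error is $O(\eps^{-1}n^{1/2}\log^{3/2}n\,\sqrt{\log\delta^{-1}})$ if $\delta>0$, and $O(\eps^{-1}n^{2/3}\log^3n)$ if $\delta=0$.
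\end{theorem}

\begin{proof}
The lists do not depend on $w$, so privacy follows from Lemma~\ref{lem:release} and Theorem~\ref{thm:standard}(iii). Their loads are at most $1$ and $|S|^2$. Assume the conclusions of Corollary~\ref{cor:gap} and of Lemma~\ref{lem:release} for both lists; these fail with probability at most $n^{-4}+4n^{-6}\le n^{-2}$.

If $P_{uv}$ avoids $S$, it has at most $r$ edges, and we follow them in $\tH$. Otherwise let $s$ and $t$ be its first and last vertices in $S$. Follow at most $r$ edges of $P_{uv}$ to $s$, take the shortcut to $t$ if $t\ne s$, and follow at most $r$ edges to $v$. In both cases
\[
d(u,v)\le\td(u,v)\le d(u,v)+2r\,\eta(1)+\eta(|S|^2).
\]
Substituting $|S|=O((n/r)\log n)$ gives the bounds.
\end{proof}

This proves \eqref{eq:old-unbounded}. The same proof works for directed graphs if a pair $s,t$ means that $t$ is reachable from $s$.

\section{Algorithms for Bounded Weights}\label{sec:bounded}

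Now all weights lie in $(0,A]$ for a public bound $A$. The algorithm has an integer parameter $r\ge1$ and a real parameter $k\ge1$, which we choose at the end.

\subsection{Sampling Procedure for Unweighted Graphs}

Let $S=\Sample(V,r)$ and $Z=\Sample(S,k)$. Let $G'$ be the graph obtained from $G$ by deleting the vertices of $B(Z,r)$.

\begin{proposition}\label{prop:samples}
With probability at least $1-2n^{-4}$, the following all hold.
\begin{enumerate}[(a),nosep]
\item Every reference path with no interior vertex in $S$ has at most $r$ edges.
\item Every reference path contained in $G'$ has fewer than $k$ vertices in $S$.
\item For every vertex $x$ of $G'$, the ball $B(x,r)$ has fewer than $k$ vertices in $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is Corollary~\ref{cor:gap}. Next fix $S$, and apply Lemma~\ref{lem:hit} with $U=S$ and $m=k$ to the reference paths and the $n$ balls $B(x,r)$. By the definition of $G'$, the paths in (b) and the balls in (c) are disjoint from $Z$.
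\end{proof}

\subsection{Algorithm}

For a vertex $s$ of $G'$, let $F_s$ be the subgraph of $G'$ induced by $B_{G'}(s,r)$.

\begin{algorithm}[H]
\caption{Weights in $(0,A]$, with parameters $r$ and $k$}\label{alg:bounded}
\begin{algorithmic}[1]
\State $S\gets\Sample(V,r)$; \ $Z\gets\Sample(S,k)$; \ $G'\gets G-B(Z,r)$
\State $\cL_{\rm loc}\gets$ the shortcuts $(s,t,F_s)$ for all $s\in S\cap V(G')$ and $t\in S\cap V(F_s)$ with $t\ne s$
\State $\cL_{\rm hub}\gets$ the shortcuts $(z,z',G)$ for all pairs $z,z'\in Z$
\State $\tH\gets$ the edges of $G$, each with weight $A$, together with $\Release(\cL_{\rm loc})$ and $\Release(\cL_{\rm hub})$
\State \textbf{return} the distances $\td$ in $\tH$
\end{algorithmic}
\end{algorithm}

Each list has at most $n^2$ entries, and each entry needs one shortest path computation. The running time is therefore polynomial.

\subsection{Privacy Analysis}

\begin{proposition}\label{prop:privacy}
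Algorithm~\ref{alg:bounded} is $(\eps,\delta)$-DP.
\end{proposition}

\begin{proof}
The samples, and hence both lists, are independent of $w$. Since $\Release$ scales its noise to the actual load, Lemma~\ref{lem:release} applies for every outcome of the sampling. The weights are used nowhere else, so Theorem~\ref{thm:standard}(iii) completes the proof.
\end{proof}

\subsection{Accuracy Analysis}

Assume the conclusions of Proposition~\ref{prop:samples} and of Lemma~\ref{lem:release} for both lists. They fail with probability at most $2n^{-4}+4n^{-6}\le n^{-2}$. Every edge $st$ of $\tH$ now has weight at least $d(s,t)$, so $\td\ge d$.

\begin{proposition}\label{prop:load}
The load of $\cL_{\rm loc}$ is at most $k^2$, and the load of $\cL_{\rm hub}$ is at most $|Z|^2$.
\end{proposition}

\begin{proof}
Fix an edge $xy$. If it lies in $F_s$ for a shortcut $(s,t,F_s)\in\cL_{\rm loc}$, then $x$ and $s$ are vertices of $G'$, with $s\in S\cap B(x,r)$ and $t\in S\cap B(s,r)$. By Proposition~\ref{prop:samples}(c), there are fewer than $k$ choices of $s$, and fewer than $k$ choices of $t$ for each $s$. The second claim holds because $|\cL_{\rm hub}|\le|Z|^2$.
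\end{proof}

\begin{lemma}\label{lem:local}
If all interior vertices of a reference path from $x$ to $y$ lie in $G'$, then
\[
\td(x,y)\le d(x,y)+2Ar+k\,\eta(k^2).
\]
\end{lemma}

\begin{proof}
Cut the path at its interior vertices in $S$. By Proposition~\ref{prop:samples}(b) there are fewer than $k$ cuts, and by (a) each piece has at most $r$ edges. Traverse the first and last pieces using the edges of weight $A$, at total cost at most $2Ar$.

Any other piece joins two vertices $s,t\in S$ by at most $r$ edges of $G'$, so it lies in $F_s$. Thus $(s,t,F_s)\in\cL_{\rm loc}$, and $d_{F_s}(s,t)$ is at most the weight of the piece. By Proposition~\ref{prop:load}, the corresponding edge of $\tH$ exceeds that weight by at most $\eta(k^2)$. There are fewer than $k$ such pieces, and their weights sum to at most $d(x,y)$.
\end{proof}

\begin{lemma}\label{lem:global}
Every pair $u,v$ satisfies
\begin{equation}\label{eq:error}
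\td(u,v)-d(u,v)\le8Ar+2k\,\eta(k^2)+\eta(|Z|^2).
\end{equation}
\end{lemma}

\begin{proof}
If $P_{uv}$ avoids $B(Z,r)$, apply Lemma~\ref{lem:local}. Otherwise let $x$ and $y$ be its first and last vertices in $B(Z,r)$, and choose $z,z'\in Z$ within $r$ edges of $x$ and $y$ respectively. A path of at most $r$ edges of $G$ costs at most $Ar$ in both $H$ and $\tH$. Hence
\[
\td(x,y)\le2Ar+\td(z,z')\le2Ar+d(z,z')+\eta(|Z|^2)\le4Ar+d(x,y)+\eta(|Z|^2).
\]
Lemma~\ref{lem:local} applies to the subpaths from $u$ to $x$ and from $y$ to $v$. Add the three bounds and use $d(u,v)=d(u,x)+d(x,y)+d(y,v)$.
\end{proof}

It remains to choose the parameters.

\begin{theorem}\label{thm:main}
For graphs with weights in $(0,A]$, there is a polynomial-time $(\eps,\delta)$-DP algorithm whose error, with probability at least $1-n^{-2}$, is
\[
O\big(\eps^{-1}(nA\eps)^{2/5}\log^{5/2}n\,\sqrt{\log\delta^{-1}}\big)\ \text{ if }\delta>0,\qquad
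O\big(\eps^{-1}(nA\eps)^{6/11}\log^5n\big)\ \text{ if }\delta=0.
\]
\end{theorem}

\begin{proof}
Put $M=nA\eps$. Let $\beta=2/5$ if $\delta>0$, and $\beta=6/11$ if $\delta=0$. If $M<1$, answering $0$ for every pair has error at most $nA=M/\eps\le M^\beta/\eps$. If $A\eps>\sqrt n$, then $M^{2/5}>n^{1/2}$ and $M^{6/11}>n^{2/3}$, so Theorem~\ref{thm:unbounded} suffices.

In the remaining range $M\ge1$ and $A\eps\le M^{1/3}\le M^\beta$. Run Algorithm~\ref{alg:bounded}, which is private by Proposition~\ref{prop:privacy}, with $r=\lceil M^\beta/(A\eps)\rceil$. Then $Ar\le2M^\beta/\eps$ and $n/r\le M^{1-\beta}$, so $|S|=O(M^{1-\beta}\log n)$.
\begin{itemize}
\item If $\delta>0$, take $k=M^{1/5}$, so that $|Z|=O(M^{2/5}\log^2n)$. The last two terms of \eqref{eq:error} total
\[
O\big((k^2+|Z|)\,\eps^{-1}\sqrt{\log n\log\delta^{-1}}\big)=O\big(\eps^{-1}M^{2/5}\log^{5/2}n\,\sqrt{\log\delta^{-1}}\big).
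\]
\item If $\delta=0$, take $k=M^{2/11}$, so that $|Z|=O(M^{3/11}\log^2n)$. The last two terms of \eqref{eq:error} total
\[
O\big((k^3+|Z|^2)\,\eps^{-1}\log n\big)=O\big(\eps^{-1}M^{6/11}\log^5n\big).\qedhere
\]
\end{itemize}
\end{proof}

This proves \eqref{eq:new}, and therefore \eqref{eq:old-bounded}.

\begin{thebibliography}{GKMN22}

\bibitem[BDG$^+$24]{BDG24}
Greg Bodwin, Chengyuan Deng, Jie Gao, Gary Hoppenworth, Jalaj Upadhyay, and Chen Wang.
\newblock The discrepancy of shortest paths.
\newblock In {\em ICALP}, 2024.

\bibitem[CGK$^+$23]{CGK23}
Justin Y. Chen, Badih Ghazi, Ravi Kumar, Pasin Manurangsi, Shyam Narayanan, Jelani Nelson, and Yinzhan Xu.
\newblock Differentially private all-pairs shortest path distances: Improved algorithms and lower bounds.
\newblock In {\em SODA}, pages 5040--5067, 2023.

\bibitem[CNX22]{CNX22}
Justin Y. Chen, Shyam Narayanan, and Yinzhan Xu.
\newblock All-pairs shortest path distances with differential privacy: Improved algorithms for bounded and unbounded weights.
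\newblock arXiv:2204.02335, 2022.

\bibitem[CZ24]{CZ24}
Jesse Campbell and Chunjiang Zhu.
\newblock A simple, nearly-optimal algorithm for differentially private all-pairs shortest distances.
\newblock arXiv:2407.06913, 2024.

\bibitem[DHZ00]{DHZ00}
Dorit Dor, Shay Halperin, and Uri Zwick.
\newblock All-pairs almost shortest paths.
\newblock {\em SIAM J. Comput.}, 29(5):1740--1759, 2000.

\bibitem[DMNS06]{DMNS06}
Cynthia Dwork, Frank McSherry, Kobbi Nissim, and Adam Smith.
\newblock Calibrating noise to sensitivity in private data analysis.
\newblock In {\em TCC}, pages 265--284, 2006.

\bibitem[DR14]{DR14}
Cynthia Dwork and Aaron Roth.
\newblock The algorithmic foundations of differential privacy.
\newblock {\em Found. Trends Theor. Comput. Sci.}, 9(3--4):211--407, 2014.

\bibitem[FLL22]{FLL22}
Chenglin Fan, Ping Li, and Xiaoyun Li.
\newblock Private graph all-pairwise-shortest-path distance release with improved error rate.
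\newblock In {\em NeurIPS}, 2022. See also arXiv:2204.14247.

\bibitem[FLZ26]{FLZ26}
Chenglin Fan, Jingcheng Liu, and Zongrui Zou.
\newblock A recursive edge decomposition framework for private distance estimation and beyond.
\newblock arXiv:2612.16185, 2026.

\bibitem[GKMN22]{GKMN22}
Badih Ghazi, Ravi Kumar, Pasin Manurangsi, and Jelani Nelson.
\newblock Differentially private all-pairs shortest path distances: Improved algorithms and lower bounds.
\newblock arXiv:2203.16476, 2022.

\bibitem[Sea16]{Sea16}
Adam Sealfon.
\newblock Shortest paths and distances with differential privacy.
\newblock In {\em PODS}, 2016.

\bibitem[TZ06]{TZ06}
Mikkel Thorup and Uri Zwick.
\newblock Spanners and emulators with sublinear distance errors.
\newblock In {\em SODA}, pages 802--809, 2006.

\bibitem[UY91]{UY91}
Jeffrey D. Ullman and Mihalis Yannakakis.
\newblock High-probability parallel transitive-closure algorithms.
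\newblock {\em SIAM J. Comput.}, 20(1):100--125, 1991.

\end{thebibliography}
\end{document}
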